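\documentclass[amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\allowdisplaybreaks

\begin{document}

\title{Ghost sources of black-bounce solutions in $k$-essence theories\\ and the exact decoupling of their perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the black bounce with area function $\Sigma^2=x^2+a^2$ in $k$-essence theory. The ghost field and its potential are obtained for every power $n$ of the kinetic term. All powers give the same energy conditions, but only $n=1$ is regular on the horizon. For this source, and for any regular $k$-essence source with luminal propagation, we decouple the full linearized Einstein-scalar system. A generalization of Chandrasekhar's transformation shows that the scalar and both gravitational degrees of freedom obey one Regge-Wheeler equation. For every positive mass and throat radius, the three sectors with $\ell\geq2$ therefore share their quasinormal frequencies and transmission amplitude, and their perturbations decay. Among all multipoles there is exactly one growing mode, and it is spherical. It persists when the throat lies on the horizon, a case previously regarded as stable, where we find it in closed form.
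\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Black holes without curvature singularities have been studied since the proposal of Bardeen \cite{bardeen}, whose metric was later given a source in nonlinear electrodynamics \cite{beato}. Another way to remove the singularity is to let the area of the spheres pass through a minimum. Bronnikov and Fabris \cite{BF} obtained such a solution with a phantom scalar field and the area function $\Sigma^2=x^2+a^2$. The same function underlies the black bounces of Simpson and Visser \cite{SV}.

In $k$-essence theories the kinetic term of the scalar field is not canonical \cite{kess}. Pereira \textit{et al.} \cite{P1,P2} showed that the geometry of Ref.~\cite{BF} solves the theory $F=F_0X^n-2V(\phi)$ for $n=1/3$, $1/5$ and $1/7$. They found the same energy conditions in the three cases and conjectured that this continues for $n=1/9,1/11,\dots$. Later work added electromagnetic fields and probed stability with test fields \cite{P3,P4}.

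Energy conditions do not decide how a solution responds to perturbations of its own metric and source. For the phantom field, Bronnikov, Konoplya and Zhidenko \cite{BKZ} treated the axial and spherical sectors. They found axial stability and, numerically, a spherical instability, except when the throat lies on the horizon. Recent studies of related geometries also concern spherical perturbations \cite{BIK,BI}. Reference~\cite{Li} studied an effective potential for each parity numerically. In the nonspherical polar sector the scalar field mixes with the metric, and the general Einstein-scalar master equations are coupled \cite{JRR}. For a ghost, the two fields also have energies of opposite sign, so the usual energy argument fails. The closest exact result is due to Azad \textit{et al.} \cite{Azad}, who found a threefold degenerate spectrum for the massless Ellis wormhole. They also found that mass lifts the degeneracy in the potential-free Ellis-Bronnikov family.

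Here we show that the degeneracy holds for the black bounce of any mass. We construct the transformation responsible for it, which extends the relation between the Regge-Wheeler and Zerilli equations \cite{RW,Zer,Chandra,Glam}, and use it to find all growing modes. To our knowledge, the decoupling, the isospectrality and the nonspherical polar stability of this solution are new.

Section \ref{sec2} collects the background equations. Section \ref{sec3} gives the sources for every power and selects the regular ones. The perturbation equations are decoupled in Section \ref{sec4}, and each multipole is analyzed in Section \ref{sec5}. Section \ref{sec6} treats the throat on the horizon, and Section \ref{sec7} concludes. The longer calculations are in the Appendix.

\section{General relations}\label{sec2}

We use the signature $(-,+,+,+)$ and the Lagrangian $\sqrt{-g}\,[R+F(X,\phi)]$, with $X=\phi_{;\rho}\phi^{;\rho}$. Then $X$, $F$ and $V$ take the same values as in Ref.~\cite{P2}, and the field equations are
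\begin{equation}\label{field}
G_{\mu\nu}=-F_X\phi_{;\mu}\phi_{;\nu}+\tfrac12Fg_{\mu\nu},\qquad 2\nabla_\mu(F_X\phi^{;\mu})=F_\phi .
\end{equation}
For $\phi=\phi(x)$ and $ds^2=-A\,dt^2+dx^2/A+\Sigma^2d\Omega^2$, the Einstein equations become
\begin{equation}\label{static}
F_X\phi'^2=\frac{2\Sigma''}{\Sigma},\qquad A''\Sigma^2-A(\Sigma^2)''+2=0,\qquad
-\frac F2=\rho\equiv\frac{1-(A\Sigma\Sigma')'-A\Sigma\Sigma''}{\Sigma^2},
\end{equation}
where a prime is $d/dx$. The scalar equation follows from the Bianchi identity wherever $\phi'\neq0$.

With $\Sigma^2=x^2+a^2$, the solution that is flat as $x\to+\infty$ is \cite{BF,P2}
\begin{equation}\label{metric}
B\equiv\frac{A}{\Sigma^2}=\frac{1+acx}{\Sigma^2}-c\,\vartheta,\qquad
\vartheta=\frac\pi2-\arctan\frac xa,\qquad c=\frac{4m}{\pi a^3}=\frac{3M}{a^3}.
\end{equation}
Here $M$ is the ADM mass, and we assume $a>0$ and $m>0$. We work with this smooth solution. Its mirrored version in Refs.~\cite{P1,P2} needs an additional thin shell at $x=0$.

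Let us define
\begin{equation}
P=\Sigma^2B'=\frac{6M-2x}{\Sigma^2}.
\end{equation}
The function $B$ rises from $-\pi c$ to a maximum at $x=3M$ and then falls to zero. Hence there is a single horizon $x_h<3M$, with surface gravity $\kappa=P(x_h)/2>0$. Since $A(0)=1-2m/a$, the throat $x=0$ is outside, on or inside the horizon for $a>2m$, $a=2m$ or $a<2m$, respectively.

In the exterior $x>x_h$, the tortoise coordinate $z$, with $dz=dx/A$, ranges over the real line. Denoting $z$ derivatives by a subscript, we have
\begin{equation}\label{id}
\Sigma_z=xB\Sigma,\quad B_z=BP,\quad P_z=-2B(1+xP),\quad A'=P+2xB,\quad 6M-a^2P=x(2+xP).
\end{equation}

\section{Field configurations for any power}\label{sec3}

Take $F=F_0X^n-2V(\phi)$ with $nF_0>0$, and set $\bar n=(1-n)/2n$. In the exterior, Eqs.~(\ref{static}) give
\begin{align}
\phi'&=\Omega\,\frac{A^{\bar n}}{\Sigma^{4\bar n+2}},\qquad \Omega=\left(\frac{2a^2}{nF_0}\right)^{1/2n},\label{phin}\\
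V&=V_1+\frac{2\bar na^2B}{\Sigma^2},\qquad V_1=c\left[\vartheta(2+\cos2\vartheta)-\tfrac32\sin2\vartheta\right].\label{Vn}
\end{align}
In terms of $\vartheta$, the field is
\begin{equation}
\phi=\phi_0-\frac{\Omega}{a^{4\bar n+1}}\int d\vartheta\,\sin^{2\bar n}\!\vartheta\left[\sin^2\vartheta+ca^2(\sin\vartheta\cos\vartheta-\vartheta)\right]^{\bar n}.
\end{equation}
For every integer $\bar n\geq0$, the binomial theorem reduces this to a finite sum of elementary integrals,
\begin{equation}
\phi=\phi_0-\frac{\Omega}{a^{4\bar n+1}}\sum_{j=0}^{\bar n}\ \sum_{|k|\leq2\bar n-j}\binom{\bar n}{j}(-ca^2)^jC_{jk}\int d\vartheta\,\vartheta^je^{2ik\vartheta},
\end{equation}
where $\sum_kC_{jk}e^{2ik\vartheta}=\sin^{3\bar n-j}\!\vartheta\,(\sin\vartheta+ca^2\cos\vartheta)^{\bar n-j}$.

\subsection{Energy conditions}

The energy density and the pressures are
\begin{equation}
\rho=V_1-\frac{a^2B}{\Sigma^2},\qquad p_1=-\rho-\frac{2a^2B}{\Sigma^2},\qquad p_2=-\rho,
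\end{equation}
with $\rho$ and $-p_1$ exchanged inside the horizon. These are components of the Einstein tensor, so they depend only on the metric. Every energy condition is thus the same for all $n$, and indeed for all $F$. This settles the conjecture of Ref.~\cite{P2}.

\subsection{Regularity on the horizon}

The horizon does distinguish the powers. Suppose that $\phi'$ is bounded as $x\to x_h$ and that $V(\phi)$ is of class $C^2$ near the limiting value of $\phi$. The first condition and Eq.~(\ref{phin}) require $\bar n\geq0$. From $V_1'=-2a^2A'/\Sigma^4$ we obtain
\begin{equation}
V_\phi=\frac{V'}{\phi'}=-\frac{2a^2\,\Sigma^{4\bar n-2}}{\Omega A^{\bar n}}\left[(1-\bar n)A'+4\bar nxB\right].
\end{equation}
This diverges on the horizon for $\bar n>0$ unless $\bar n=1$. In that case $V_\phi=-8a^2x/\Omega$, and $V_{\phi\phi}=-8a^2/(\Omega\phi')$ diverges. Therefore \emph{$n=1$ is the only regular power}. Independently, the powers $n<1/2$ are known to give nonhyperbolic perturbation equations \cite{simple}.

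Now let $F(X,\phi)$ be any smooth function that supports the metric with a smooth $\phi(x)$. The first of Eqs.~(\ref{static}) forbids zeros of $\phi'$, so we may redefine the field to be $\phi=-\sqrt2\,\vartheta$. Along the solution we then have $X=X_0(\phi)\equiv2a^2B/\Sigma^2$, $F_X=1$ and $F=X-2V_1$. By Taylor's formula, the regular sources are exactly
\begin{equation}\label{allF}
F=X-2V_1(\phi)+[X-X_0(\phi)]^2\,\mathcal G(X,\phi)
\end{equation}
near the solution, with $\mathcal G$ an arbitrary smooth function.

The squared radial speed of the field is $1+2XF_{XX}/F_X=1+4X_0\mathcal G$. It equals one throughout precisely when $\mathcal G$ vanishes on the solution. The last term of Eq.~(\ref{allF}) is then cubic in the perturbations. All these \emph{luminal} sources, including $n=1$, thus have the linearized equations of
\begin{equation}\label{phantom}
R_{\mu\nu}=-\phi_{;\mu}\phi_{;\nu}+V_1g_{\mu\nu},\qquad \phi'=\sqrt2\,a/\Sigma^2 .
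\end{equation}
We assume a luminal source from now on.

\section{Decoupling of the perturbations}\label{sec4}

Let $Y$ be a spherical harmonic of degree $\ell$, let $L=\ell(\ell+1)$, and let a dot denote $\partial_t$. We define
\begin{equation}\label{U}
\mathcal W=-\partial_t^2+\partial_z^2-U,\qquad
U=B\,(L-2-xP-a^2B)=(L-2)B+(xB)^2-(xB)_z .
\end{equation}
The axial perturbations with $\ell\geq2$ are governed by the Regge-Wheeler equation $\mathcal Ww=0$; this is Eq.~(33) of Ref.~\cite{BKZ} in our notation. We will show that the same operator governs the polar sector.

\subsection{Polar equations}

For $\ell\geq2$ we adopt the Regge-Wheeler gauge, which is fixed completely. After use of the trace-free angular Einstein equation, the perturbed fields are
\begin{equation}\label{gauge}
ds^2=-A(1-HY)dt^2+2H_1Y\,dt\,dx+\frac{1+HY}{A}dx^2+\Sigma^2(1+KY)d\Omega^2,\qquad
\delta\phi=\frac{\sqrt2\,a}{\Sigma}\,\Phi Y .
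\end{equation}
It is convenient to introduce $q$ and $Z$ by
\begin{equation}\label{qZ}
Lq=\Sigma K_z-\frac{xAH}{\Sigma}-\frac12P\Sigma K-2a^2B\Phi,\qquad Z=\Sigma K-2xq,
\end{equation}
together with the background functions
\begin{equation}\label{Lam}
\Lambda=L+xP,\qquad \Gamma=\Lambda-2a^2B=L-2+\frac{6M}{a}\vartheta .
\end{equation}
The last equality follows from Eq.~(\ref{metric}). It shows that $\Lambda\geq\Gamma>0$ on and outside the horizon for all $\ell\geq1$. Equations (\ref{id}) give
\begin{equation}\label{Lamz}
\Lambda_z=B(2a^2P-6M),\qquad\Gamma_z=-6MB .
\end{equation}

As shown in Appendix \ref{app1}, the full linearized system is equivalent to the reconstruction formulas
\begin{equation}\label{rec}
K=\frac{Z+2xq}{\Sigma},\qquad H=2(\Sigma q)'-K,\qquad H_1=\frac{2\Sigma\dot q}{A}
\end{equation}
and the three equations
\begin{align}
\mathcal C&\equiv Z_z-\tfrac12PZ-\Gamma q-2a^2B\Phi=0,\label{C}\\
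E_q&\equiv\mathcal Wq-BPZ+P_zq=0,\label{Eq}\\
E_Z&\equiv\mathcal WZ-4a^2BP\Phi+12MBq=0.\label{EZ}
\end{align}
For arbitrary $q$, $Z$ and $\Phi$, these expressions satisfy the identity (Appendix \ref{app2})
\begin{equation}\label{bianchi}
(\mathcal W+P_z)\,\mathcal C=(\partial_z-\tfrac12P)E_Z-\Gamma E_q-2a^2B\,\mathcal W\Phi .
\end{equation}
Every solution therefore has $\mathcal W\Phi=0$: the scalar perturbation obeys the axial equation, with no metric source. This is special to the area function $x^2+a^2$, for which $\Sigma^2\phi'$ is constant.

\subsection{Master functions}

To find the second degree of freedom, we set
\begin{equation}\label{u}
\Psi=\frac Z\Lambda,\qquad\Upsilon=\Phi-q-\frac12P\Psi,\qquad \bm u=\begin{pmatrix}\Psi\\ \Upsilon\end{pmatrix},
\end{equation}
and define
\begin{equation}\label{S}
\mathsf S=h+\gamma\,\mathsf J,\qquad h=\frac{B(6M-a^2P)}{\Lambda},\qquad\gamma=\frac\Gamma\Lambda,\qquad
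\mathsf J=\frac1{4a^2}\begin{pmatrix}0&-4a^2\\ L(L-2)&12M\end{pmatrix}.
\end{equation}
Scalars are understood to multiply the unit matrix. The constant matrix $\mathsf J$ satisfies
\begin{equation}\label{CH}
4a^2\mathsf J^2-12M\mathsf J+L(L-2)=0,
\end{equation}
and its eigenvalues are
\begin{equation}
\sigma_\pm=\frac{3M\pm\sqrt{9M^2-L(L-2)a^2}}{2a^2}.
\end{equation}

The central property of $\mathsf S$, verified in Appendix \ref{app2}, is the Riccati identity
\begin{equation}\label{ric}
\mathsf S^2-\mathsf S_z-\mathsf J^2=U .
\end{equation}
It means that $\partial_z^2-U=(\partial_z-\mathsf S)(\partial_z+\mathsf S)+\mathsf J^2$, while the opposite order of the factors gives $\partial_z^2-U-2\mathsf S_z$. Since $\mathsf J$ commutes with $\mathsf S$,
\begin{equation}\label{inter}
\mathcal W(\partial_z-\mathsf S)=(\partial_z-\mathsf S)(\mathcal W-2\mathsf S_z),\qquad
(\mathcal W-2\mathsf S_z)(\partial_z+\mathsf S)=(\partial_z+\mathsf S)\mathcal W .
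\end{equation}

We now rewrite Eqs.~(\ref{C})--(\ref{EZ}) in terms of $\bm u$ and $\bm E=(\mathcal W-2\mathsf S_z)\bm u$. By Eqs.~(\ref{Lamz}) and (\ref{u}), the constraint (\ref{C}) reads
\begin{equation}\label{Phi}
\Phi=\Psi_z-h\Psi+\gamma\Upsilon .
\end{equation}
The right side is the first component of $(\partial_z-\mathsf S)\bm u$. Assuming Eq.~(\ref{Phi}), we find
\begin{align}
E_Z&=\Lambda\mathcal W\Psi+2\Lambda_z(h\Psi-\gamma\Upsilon)+(\Lambda_{zz}-6MBP)\Psi-12MB\Upsilon\nonumber\\
&=\Lambda\left[\mathcal W\Psi-2h_z\Psi+2\gamma_z\Upsilon\right]=\Lambda E_1,
\end{align}
where we differentiated $2\Lambda h=6MB-\Lambda_z$ and $\Lambda\gamma=\Gamma$. If also $E_1=0$, the first of Eqs.~(\ref{inter}) gives $\mathcal W\Phi=\gamma E_2$. Equation (\ref{bianchi}) then becomes $\Lambda E_q=-2a^2BE_2$. Hence the two wave equations hold if and only if $\bm E=0$.

We have obtained our main result. \emph{For $\ell\geq2$, the polar perturbations of the exterior are in one-to-one correspondence with the solutions of}
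\begin{equation}\label{master}
\mathcal W\bm u=2\mathsf S_z\bm u,
\end{equation}
\emph{and both components of $\bm w=(\partial_z-\mathsf S)\bm u$ satisfy the axial equation $\mathcal Ww=0$.} The metric and the field are recovered from $\bm u$ through Eqs.~(\ref{Phi}), (\ref{u}) and (\ref{rec}), without any integration.

The row vectors $(\sigma_\mp,1)$ are left eigenvectors of $\mathsf J$. Thus $\Upsilon+\sigma_\mp\Psi$ obey separate wave equations, with potentials
\begin{equation}
U_\pm=U+2\,\partial_z(h+\sigma_\pm\gamma).
\end{equation}
This parallels Moncrief's decoupling for the Reissner-Nordstr\"om metric \cite{Moncrief}, but here the potentials are complex when $L(L-2)a^2>9M^2$. The matrix form also covers the case $\sigma_+=\sigma_-$.

As $a\to0$, the first row of Eq.~(\ref{master}) becomes the Zerilli equation, and $\sigma_-$ tends to the algebraically special value $L(L-2)/12M$ \cite{Chandra}. At $M=0$ we recover the potential of Ref.~\cite{Azad}. The identities above are rational in $a^2$. They therefore also apply, wherever $\Lambda\Gamma\neq0$, to the black hole with canonical scalar hair obtained for $a^2<0$ \cite{Zlo}.

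\section{Analyzing the multipoles}\label{sec5}

By a \emph{growing mode} we mean a perturbation proportional to $e^{st}$, with $\mathrm{Re}\,s>0$, whose master functions are bounded in $z$. At infinity, this removes the exponentially increasing solution. At the horizon, it admits every mode that is smooth there, because the master functions are built from scalars with coefficients regular at $x_h$.

We have $|U|\leq\mathrm{const}\cdot B$ and $\int B\,dz=\int dx/\Sigma^2<\infty$, so $U$ is integrable. We use two standard facts about such potentials \cite{Teschl}. A bounded solution of $w_{zz}=(U+s^2)w$ with $\mathrm{Re}\,s>0$ decays exponentially at both ends. Also, the spectrum of the self-adjoint operator $\mathcal H=-\partial_z^2+U$ in $(0,\infty)$ is purely absolutely continuous.

By Eq.~(\ref{U}), the conserved energy of $\mathcal Ww=0$ is
\begin{equation}\label{energy}
\mathcal E=\int\left(|\dot w|^2+|w_z+xBw|^2+(L-2)B|w|^2\right)dz .
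\end{equation}
Thus $\mathcal H\geq0$ for $\ell\geq1$, and the equation $\mathcal Ww=0$ has no growing mode for these multipoles.

\subsection{Case $\ell\geq2$}

The matrix $\mathsf J$ has positive trace and determinant, so $\mathrm{Re}\,\sigma_\pm>0$. Moreover $\Lambda\geq L-2$, so
\begin{equation}
\mathsf S-\mathsf J=\frac B\Lambda\,(6M-a^2P-2a^2\mathsf J)
\end{equation}
is integrable and vanishes at both ends. All values of $\mathsf S$ commute. For any bounded $\bm u$ with $\bm w$ bounded, integration gives
\begin{equation}\label{inv}
\bm u(z)=-\int_z^\infty\mathsf K(z,\tilde z)\,\bm w(\tilde z)\,d\tilde z,\qquad
\mathsf K=\exp\left(-\int_z^{\tilde z}\mathsf S\right),\qquad\|\mathsf K\|\leq Ce^{-\delta(\tilde z-z)},
\end{equation}
with positive constants $C$ and $\delta$.

For a growing mode, Eq.~(\ref{master}) bounds $\bm u_{zz}$, and hence $\bm u_z$ and $\bm w$. Then $\bm w=0$, and Eq.~(\ref{inv}) gives $\bm u=0$. \emph{There is no growing mode with $\ell\geq2$.}

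We can also control the evolution. Take smooth, compactly supported initial data for $\bm u$, and let $w$ be a component of $\bm w$. The last term of Eq.~(\ref{energy}) bounds $|w|$ at some point of $0\leq z\leq1$. Since $(\Sigma w)_z=\Sigma(w_z+xBw)$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{point}
|w(t,z)|\leq C(1+|z|)^{3/2}\sqrt{\mathcal E}\qquad\text{for all }t .
\end{equation}
So evaluation at a point is a continuous functional on the energy space. Zero is not an eigenvalue of $\mathcal H$, by Eq.~(\ref{energy}), so its whole spectrum is absolutely continuous. The Riemann-Lebesgue lemma then implies $w(t,z)\to0$ for each $z$ as $t\to\infty$.

By Eqs.~(\ref{inv}) and (\ref{point}) and dominated convergence, $\bm u$ is bounded on compact radial intervals and tends to zero at each point. The same holds for its time derivatives, which are solutions of the same type. It also holds for $\bm u_z=\bm w+\mathsf S\bm u$, and for $\bm u_{zz}$ by Eq.~(\ref{master}). Therefore \emph{$H$, $H_1$, $K$ and $\delta\phi$ stay bounded on compact radial intervals and decay at every radius}. The axial master function behaves in the same way.

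Finally, consider scattering at a real frequency $\omega\neq0$. Let $w$ be the axial solution that behaves as $e^{-i\omega z}+\mathcal Re^{i\omega z}$ at infinity and as $\mathcal Te^{-i\omega z}$ at the horizon. For any constant vector $\bm e$, Eq.~(\ref{inter}) shows that $\bm u=(w_z+w\,\mathsf S)(\mathsf J-i\omega)^{-1}\bm e$ solves Eq.~(\ref{master}). Its incident wave is $e^{-i\omega z}\bm e$, and it is purely ingoing at the horizon. Reading off the other amplitudes, we obtain
\begin{equation}\label{scat}
\mathsf T_{\rm polar}=\mathcal T\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
\mathsf R_{\rm polar}=\mathcal R\,(\mathsf J+i\omega)(\mathsf J-i\omega)^{-1}.
\end{equation}
The three sectors have the same transmission amplitude, and $\Psi$ and $\Upsilon$ waves are converted into each other only on reflection. Quasinormal frequencies are the poles of the analytically continued transmission amplitude. Hence \emph{the axial sector and the two polar sectors are isospectral for all $a$ and $m$}. In particular, the axial frequencies computed in Ref.~\cite{BKZ} are also the polar ones.

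\subsection{Case $\ell=1$}

The axial dipole describes stationary slow rotation and carries no waves. In the polar sector there is no trace-free angular equation, but Eq.~(\ref{gauge}) can be imposed as a gauge condition. To see this, first remove the $t\theta$ and $x\theta$ components. The remaining freedom is generated by the vector with components $\xi\,\nabla Y$ on the unit sphere and $-\Sigma^2Y\nabla^i\xi$ in the $(t,x)$ plane. It changes the trace of the $(t,x)$ block by $-2Y\nabla^i(\Sigma^2\nabla_i\xi)$, so this trace is removed by solving a wave equation. Section \ref{sec4} then applies with $L=2$.

Writing $e=-\Sigma^2\xi_z$, the transformation acts as
\begin{equation}
\delta K=\frac{2xe}{\Sigma^2}-2\xi,\qquad\delta H=2e'-\frac{A'}{A}e,\qquad\delta\Phi=\frac e\Sigma .
\end{equation}
Equations (\ref{qZ}) and (\ref{u}) then give $\delta\Psi=-\Sigma\xi$ and $\delta\Upsilon=0$, so the master function is $\Upsilon$.

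For $L=2$ we have $h=xB$. If $\Upsilon=0$, the first row of Eq.~(\ref{master}) has the potential $\Sigma_{zz}/\Sigma$, which means that $\nabla^i(\Sigma^2\nabla_i(\Psi/\Sigma))=0$. The choice $\xi=\Psi/\Sigma$ then preserves the gauge and removes the perturbation.

The second row involves only $\Upsilon$, and
\begin{equation}
w=\Upsilon_z-\left(\mu-\frac{a^2BP}{\Lambda}\right)\Upsilon,\qquad\mu\equiv\frac{3M}{a^2},
\end{equation}
satisfies $\mathcal Ww=0$. The function $BP/\Lambda$ is integrable, since it is $O(x^{-2})$ at infinity. Hence Eq.~(\ref{inv}) holds in scalar form with $\delta=\mu$, and \emph{there is no growing dipole mode}. We do not claim decay here, because $w=1/\Sigma$ is a bounded static solution.

\subsection{Case $\ell=0$}

Since $\phi'\neq0$, we may set $\delta\phi=0$ and write
\begin{equation}
ds^2=-A(1+2\lambda)dt^2+\frac{dx^2}{A-2\alpha}+\Sigma^2(1+2b)\,d\Omega^2 .
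\end{equation}
The functions $b$ and $\alpha$ are gauge invariant: they measure the perturbations of the radius and of $X$ at fixed $\phi$. The scalar equation determines $\lambda$, up to a function of time, through $(\lambda-\alpha/A+2b)_z=2A'\alpha/A$.

The $tt$ and $tx$ equations state that $\Sigma^2(b_z-Pb/2)-x\alpha$ is constant, and the constant vanishes for a growing mode. The angular Ricci equation for the areal radius $r$ is $1-\frac12\nabla^i\nabla_ir^2=r^2V_1$. Linearizing it and eliminating $\lambda$, we are left with
\begin{equation}\label{l0}
b_z=\tfrac12Pb+\frac{x\alpha}{\Sigma^2},\qquad\ddot b=b_{zz}+2xBb_z+2B(b-\alpha).
\end{equation}
The last Einstein equation follows from the Bianchi identity for $x\neq0$, and at $x=0$ by continuity.

Let us take as master functions $b$ and
\begin{equation}
\chi=\frac{\alpha-(1+\mu x)\,b}{\Sigma}.
\end{equation}
This extends to nonzero mass the regular variable known for the Ellis wormhole \cite{GGS,CPS}. With $y=x/\Sigma$, so that $y_z=a^2B/\Sigma$, Eqs.~(\ref{l0}) become
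\begin{equation}\label{bchi}
b_z=\mu b+y\chi,\qquad E_b\equiv\ddot b-\mu^2b-(\mu y-y_z)\chi-y\chi_z=0 .
\end{equation}
Equations (\ref{id}) give, for $L=0$,
\begin{equation}\label{yid}
y_{zz}-2\mu y_z=Uy .
\end{equation}
The first of Eqs.~(\ref{bchi}) then implies $(\partial_z-\mu)E_b=-y\,\mathcal W\chi$. Thus $\mathcal W\chi=0$, and the same operator governs the spherical sector, with no singularity at the throat.

Conversely, let $\chi$ be a growing mode of this equation. The first of Eqs.~(\ref{bchi}) has exactly one bounded solution,
\begin{equation}\label{b}
b=-\int_z^\infty e^{\mu(z-\tilde z)}\,y\chi\,d\tilde z .
\end{equation}
Then $E_b$ is bounded and proportional to $e^{\mu z}$, so it vanishes. The growing modes therefore correspond exactly to the negative eigenvalues $-s^2$ of $\mathcal H$ with $L=0$.

There is at least one such eigenvalue. Take the trial function $\eta(z/N)/\Sigma$, where $\eta$ is smooth, compactly supported and equal to one near the origin. By Eq.~(\ref{energy}), the expectation value of $\mathcal H$ tends to $-2\int B\,\Sigma^{-2}dz<0$ as $N\to\infty$.

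There is also at most one. The function $\chi_*=(x-3M)/\Sigma$ satisfies $\mathcal H\chi_*=0$, because
\begin{equation}
\mathcal H\chi_*=-\Sigma\left[\Sigma^{-2}(\Sigma\chi_*)_z\right]_z-2B\chi_*=-\Sigma BP-2B\chi_*=0 .
\end{equation}
Its only zero is at $x=3M$. On each side of this point $\chi_*$ has a fixed sign, so $\mathcal H$ is nonnegative on the functions that vanish there. These form a subspace of codimension one.

We conclude that \emph{for every $a>0$ and $m>0$ the black bounce has exactly one growing mode, which is spherical and has real $s$}. For $a\neq2m$, this confirms the numerical instability found in Ref.~\cite{BKZ}.

\section{Special configuration $a=2m$}\label{sec6}

The case in which the throat lies on the horizon was reported to be stable \cite{BKZ}, so we exhibit its growing mode. By Eq.~(\ref{yid}), $\chi=y\,e^{\mu(t-z)}$ solves $\mathcal W\chi=0$ for all parameters. It is bounded in $z$ only if $y$ vanishes on the horizon.

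For $a=2m$ we have $x_h=0$ and $\kappa=P(0)/2=\mu=1/(\pi m)$. Also, $xe^{-2\kappa z}$ extends to a smooth positive function at $x=0$. With $v=t+z$, the mode is
\begin{equation}\label{mode}
\chi=e^{\kappa v}\,y\,e^{-2\kappa z},\qquad b=-e^{\kappa v}\int_z^\infty y^2e^{-2\kappa\tilde z}\,d\tilde z .
\end{equation}
It decays exponentially at spatial infinity, and $b$ and $\alpha$ are smooth functions of $(v,x)$ at $x=0$.

To check the remaining metric component, we keep $\delta\phi=0$ and use the ingoing gauge
\begin{equation}
ds^2=-e^{2\nu}(A-2\alpha)\,dv^2+2e^{\nu}dv\,dx+\Sigma^2(1+2b)\,d\Omega^2 .
\end{equation}
The equation $R_{xx}=-\phi'^2$ gives $x\nu'=(\Sigma^2b')'$, with derivatives at fixed $v$. Here $\Sigma^2b'=e^{\kappa v}x^2e^{-2\kappa z}/A$ is smooth and nonzero at $x=0$. Its logarithmic derivative is
\begin{equation}
\frac{2A-x(A'+2\kappa)}{xA}=O(x),
\end{equation}
since $A=2\kappa x+A_2x^2+O(x^3)$. Hence $\nu$ is smooth, and the whole perturbation is regular on the future horizon.

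On the horizon, $b$ is a nonzero multiple of $e^{\kappa v}$. Since $d\Sigma=0$ there, no gauge transformation can change this value. \emph{The perturbation of the horizon area grows exponentially, at a rate equal to the surface gravity.}

The master function of Ref.~\cite{BKZ} is proportional to $\Sigma b/x$. For the mode (\ref{mode}) it diverges as $e^{-\kappa z}$, so their boundary condition excludes it. The same branch is discarded at such horizons in Ref.~\cite{BI}. That a normally singular branch can become regular at the rate $\kappa$ is familiar from pole skipping \cite{pole}.

The projection of initial data on the mode is proportional to $\int(be^{-\kappa z})_z\,dz$, and similarly for $\dot b$. It vanishes for compactly supported data. This agrees with the decay seen in the time evolutions of Ref.~\cite{BKZ}: the mode is excited only by perturbations that reach the horizon initially.

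\section{Conclusion}\label{sec7}

We obtained the power-law $k$-essence sources of the black bounce for every exponent and confirmed that their energy conditions coincide. Regularity on the horizon selects $n=1$ among them, and all regular sources have the form (\ref{allF}).

For the luminal sources, a single potential, Eq.~(\ref{U}), governs the waves of both parities in every multipole. The axial and polar spectra coincide, and the multipoles $\ell\geq2$ decay even though the ghost and the gravitational waves carry energies of opposite sign. The solution is nevertheless unstable, through exactly one spherical mode. This includes the case $a=2m$.

These results concern linear perturbations of the exterior of the smooth solution. The polar sector of nonluminal sources, the mirrored metric with its thin shell, and the nonlinear evolution are not treated here.

\appendix
\section{Auxiliary calculations}

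\subsection{Linearized equations}\label{app1}

For the metric (\ref{gauge}), the standard expressions for polar perturbations \cite{GS} give
\begin{align}
\delta R_{t\theta}&=\tfrac12\left[(AH_1)'-\dot H-\dot K\right]\partial_\theta Y,\\
\delta R_{x\theta}&=\frac1{2A}\left[(AH)'-AK'-\dot H_1\right]\partial_\theta Y,\\
\delta G^x{}_t&=\frac1{\Sigma^2}\left[\tfrac12LAH_1-\partial_t\left(\Sigma^2K_z-xAH-\tfrac12\Sigma^2PK\right)\right]Y,\\
\delta R^\theta{}_\theta&=-\frac12\left[\frac{K_{zz}-\ddot K}{A}+4xBK'-\frac{L-2}{\Sigma^2}K-2BH-\frac{2x}{\Sigma^2}\left((AH)'-\dot H_1\right)\right]Y .
\end{align}
By Eq.~(\ref{phantom}), these must equal, in the same order,
\begin{equation}
0,\qquad-\frac{2a^2\Phi}{\Sigma^3}\,\partial_\theta Y,\qquad-\frac{2a^2B\dot\Phi}{\Sigma}\,Y,\qquad-\frac{2a^2A'\Phi}{\Sigma^3}\,Y .
\end{equation}

Put $Q=2\Sigma q$, with $q$ given by Eq.~(\ref{qZ}), and let $\Delta^\mu{}_\nu$ be the difference of the two sides of the Einstein equations. Then $\Sigma^2\Delta^x{}_t=\frac12L(AH_1-\dot Q)Y$. The $t$ component of the Bianchi identity gives, for arbitrary perturbations,
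\begin{equation}
\partial_t(\Sigma^2\Delta^t{}_t)=\tfrac12L\,\partial_t(Q'-H-K)Y .
\end{equation}
The constraint $\Delta^t{}_t$ contains no time derivatives, so it equals $L(Q'-H-K)Y/2\Sigma^2$. The $tx$ and $tt$ equations are therefore the last two of Eqs.~(\ref{rec}), and they imply the $t\theta$ equation.

The $x\theta$ and angular Ricci equations become
\begin{align}
&\dot H_1=(AH)'-AK'+4a^2B\Phi/\Sigma,\label{xth}\\
&-\ddot K+K_{zz}+2xBK_z-(L-2)BK-2ABH=4a^2BP\Phi/\Sigma .\label{thth}
\end{align}
Nothing else is needed. The $xx$ equation follows from $G^t{}_t+G^x{}_x=-2R^\theta{}_\theta$. The angular and radial components of the Bianchi identity then give the angular trace of the Einstein equations and the scalar equation.

Now write $k=\Sigma K$ and use
\begin{equation}
AH=2\Sigma(q_z+xBq)-\Sigma Bk,\qquad\Sigma_{zz}/\Sigma=(2x^2+a^2)B^2+xPB .
\end{equation}
The definition of $q$ becomes $Lq=k_z-2xq_z-2x^2Bq-\frac12Pk-2a^2B\Phi$. With $k=Z+2xq$, this is Eq.~(\ref{C}).

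Eliminating $K_z$ from Eq.~(\ref{xth}) by Eq.~(\ref{qZ}) gives $\ddot Q=Q_{zz}-2xBQ_z-LBQ-2APK$. This equation and Eq.~(\ref{thth}) read
\begin{equation}
\mathcal Wq=2Bq+BPk,\qquad\mathcal Wk=2xPBk+4A(q_z+xBq)+4a^2BP\Phi .
\end{equation}
The first is Eq.~(\ref{Eq}). Subtracting $\mathcal W(2xq)=2x\mathcal Wq+4Aq_z+2A(P+2xB)q$ from the second, and using $\Sigma^2P+2x=6M$, gives Eq.~(\ref{EZ}). Every step is reversible.

\subsection{Identities}\label{app2}

To prove Eq.~(\ref{bianchi}), note that for any function $\psi$ and any static function $j$,
\begin{equation}
\mathcal W\psi_z=(\mathcal W\psi)_z+U_z\psi,\qquad\mathcal W(j\psi)=j\mathcal W\psi+2j_z\psi_z+j_{zz}\psi .
\end{equation}
Apply these rules to $\mathcal C$, and substitute $\mathcal WZ=E_Z+4a^2B_z\Phi+2\Gamma_zq$ and $\mathcal Wq=E_q+B_zZ-P_zq$. The terms in $\Phi_z$ and $q_z$ cancel. Besides the right side of Eq.~(\ref{bianchi}), there remains
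\begin{equation}
2a^2(B_{zz}-PB_z)\Phi+(\Gamma_{zz}-P\Gamma_z+\Gamma P_z)q-P_zZ_z+(U_z-\tfrac12P_{zz}-\Gamma B_z)Z .
\end{equation}
We have $B_{zz}-PB_z=BP_z$ and $\Gamma_{zz}=P\Gamma_z$. Since $U=(L-1)B-a^2B^2+P_z/2$, the coefficient of $Z$ is $B_z(L-1-\Lambda)=PP_z/2$. The remainder is thus $-P_z\mathcal C$, as required.

To prove Eq.~(\ref{ric}), let $f=B/\Lambda$, so that $\gamma=1-2a^2f$. By Eq.~(\ref{CH}),
\begin{equation}
(\gamma^2-1)\mathsf J^2=f(1-a^2f)\left[L(L-2)-12M\mathsf J\right].
\end{equation}
It therefore suffices to check that
\begin{equation}\label{two}
\gamma_z=2\gamma h-12Mf(1-a^2f),\qquad h_z=h^2+L(L-2)f(1-a^2f)-U .
\end{equation}
The first follows from $\Lambda\gamma_z=\Gamma_z-\gamma\Lambda_z=2\Lambda\gamma h-6MB(1+\gamma)$.

For the second, differentiate $\Lambda h=B(6M-a^2P)$ and use $\Lambda_z=a^2BP-\Lambda h$. This gives
\begin{equation}
h_z-h^2=Ph\,(1-a^2f)+2a^2fB(1+xP).
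\end{equation}
The last of Eqs.~(\ref{id}) implies $Ph=f\,xP(2+xP)=L(L-2)f-B(L-2-xP)$. Hence
\begin{equation}
h_z-h^2-L(L-2)f(1-a^2f)=-B(L-2-xP)+a^2fB(L+xP)=-U,
\end{equation}
which completes the verification of Eqs.~(\ref{two}).

\end{document}
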